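\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\ve}{\varepsilon}
\newcommand{\VB}{\mathsf{VB}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\Sh}{\mathsf{Sh}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The vortex billiard as a limit of dipole motion]{The vortex billiard as a limit of dipole motion:\\ sharp rates, invariant circles, and periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a point vortex dipole of separation $\ve$ converges to the vortex billiard of Drivas, Glukhovskiy and Khesin in every smooth, bounded, simply connected domain. Neither convexity nor transversality is assumed, and the limit includes trajectories that creep along the wall. The graph of the return map converges at the exact rate $\sqrt\ve$. Away from tangencies the map converges in every $C^k$ at the optimal rate $\ve$. Invariant circles make this description valid, cycle by cycle, for all time. For positively curved tables we obtain a Lazutkin theorem from the arithmetic of the silver ratio. We also remove the curvature pinching from the known theorem on Birkhoff orbits of the vortex billiard, and we find periodic orbits of all these types for the dipole itself in every domain.
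\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies two point vortices of opposite circulation at a small distance $\ve$ from each other in a bounded planar domain. Such a dipole crosses the domain almost along a straight line. At the wall it splits, the vortices run along the boundary in opposite directions, and they pair up again where they meet. Drivas, Glukhovskiy and Khesin \cite{DGK} encoded this picture in the \emph{vortex billiard}: the classical billiard map followed by an angle-dependent shift along the boundary. It is the hydrodynamical example of their \emph{pensive billiards}.

In \cite{DGK} the splitting and merging rules are proved in the half-plane, and the passage to a bounded domain is a leading-order argument. F\'ejoz and Wang \cite{FW} recently derived the same law at leading order, and they point out that they do not estimate the errors. To our knowledge, no convergence theorem in a bounded domain has been available. We prove one for all smooth simply connected domains and all angles of incidence, with sharp rates. Near a tangency the billiard map may be discontinuous, while the return map of the dipole is smooth. The discontinuity turns out to be filled by shortest paths that creep along the wall.

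On the dynamical side, \cite{DGK} gives Birkhoff periodic orbits of the vortex billiard when the largest curvature of the table is less than twice the smallest, and asks whether pensive billiards satisfy a version of Lazutkin's theorem. Invariant curves of the related puck billiard are studied in \cite{BC,BBB}. For two opposite vortices, \cite{FW} finds a periodic orbit on almost every energy level, as well as periodic orbits and invariant tori in several perturbative regimes. These do not include the regime considered here, in which both vortices run along the same wall and meet repeatedly.

In Section~\ref{sec:setup} we define the limiting system and state the convergence theorem (Theorem~\ref{thm:main}).

In Section~\ref{sec:regular} we prove smooth convergence, at the rate $\ve$, away from tangencies.

In Section~\ref{sec:general} we treat arbitrary trajectories and obtain the exact rate $\sqrt\ve$.

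In Section~\ref{sec:kam} we construct invariant circles (Theorem~\ref{thm:kam}). This answers the question on Lazutkin's theorem for the vortex billiard. It also shows that in a positively curved table a dipole, unless launched at a grazing angle, re-forms at every meeting forever.

In Section~\ref{sec:periodic} we find two periodic orbits of every type in the range of \cite{DGK}: Birkhoff orbits of the vortex billiard in every strictly convex table, and orbits of the dipole in every domain.

\section{Dipoles and the vortex billiard}\label{sec:setup}

\subsection{Definition of the completed vortex billiard}
Throughout, $D\subset\mathbb C$ is bounded and simply connected, with $C^\infty$ boundary $\gamma$ of length $2L$. We parametrize $\gamma$ counterclockwise by arc length $s\in\T=\R/2L\Z$ and put $\A_N=\T\times[-N,N]$. A dot denotes the Euclidean scalar product.

Let $d_D$ be the intrinsic metric of $\overline D$, which is comparable to the Euclidean one. The space $(\overline D,d_D)$ is CAT(0) \cite{Bishop}. Hence \cite[II.1--II.2]{BH} shortest paths are unique, locally shortest paths are shortest, and the distance between two shortest paths of constant speed is a convex function of time. Moreover, the midpoint $m$ of $z^-,z^+$ satisfies
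\begin{equation}\label{CN}
d_D(z,m)^2\le \tfrac12d_D(z,z^-)^2+\tfrac12d_D(z,z^+)^2-\tfrac14d_D(z^-,z^+)^2 .
\end{equation}
Shortest paths are $C^{1,1}$ with uniformly bounded curvature. Their acceleration vanishes off $\gamma$ and is almost everywhere normal to $\gamma$ on it \cite{ABB}.

For all real $p$ set
\[
V_\pm(p)=\sqrt{1+p^2}\mp p,\qquad \ell(p)=\frac{2LV_+}{V_++V_-}=L\Big(1-\frac p{\sqrt{1+p^2}}\Big),\qquad \Sh(s,p)=(s+\ell(p),p).
\]
The vortex billiard of \cite{DGK} is $\VB=\Sh\circ\CB$, where $\CB$ is the classical billiard map in the coordinates $(s,p)=(s,\cos\theta)$.

\begin{defi}
Let $\mathcal R$ be the set of all $(s,p;s',p')\in(\T\times\R)^2$ of one of two kinds.
\begin{itemize}
\item \emph{Paths}: $s\ne s'$, and $p,p'$ are the components along $\gamma'$ of the initial and final unit velocities of the shortest path from $\gamma(s)$ to $\gamma(s')$.
\item \emph{Passages}: $(s',p')=(s,p)$ and $|p|\ge1$.
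\end{itemize}
The \emph{completed vortex billiard} is the relation $\mathcal B=(\mathrm{id}\times\Sh)(\mathcal R)$. Its part with $|p|\le N$ is denoted by $\mathcal B_N$.
\end{defi}

Each point of $\mathcal B$ describes a motion. The two vortices travel together along the path at unit speed (for a passage this takes no time). They then move along $\gamma$ with velocities $V_+(p')$ and $-V_-(p')$ until they meet. The condition $|p|\ge1$ says that $V_-/V_+\notin(\chi^{-2},\chi^2)$, where $\chi=1+\sqrt2$ is the silver ratio. This is the condition found in \cite{DGK} for two vortices in the half-plane to pass each other.

Call $(s,p)$ \emph{regular} if $|p|>1$, or if $|p|<1$ and the corresponding ray first meets $\gamma$ transversally. Over the open set of regular points, $\mathcal B$ is the graph of the smooth map $\VB$, which we extend by $\VB=\Sh$ for $|p|\geq1$. If $D$ is strictly convex, all of $\mathcal B$ is the graph of the continuous map $\VB$.

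\subsection{The return map of a dipole}
Let $f$ map $D$ conformally onto the unit disk. It extends to a $C^\infty$ diffeomorphism of the closures \cite[Ch.~3]{Pom}. Put
\[
y(z)=\frac{1-|f(z)|^2}{2|f'(z)|},\qquad a(z,w)=\frac{f(z)-f(w)}{\sqrt{f'(z)}\sqrt{f'(w)}},\qquad \alpha=|a|,\qquad \beta=2\sqrt{y(z)y(w)}.
\]
On $\gamma$ we have $y=0$ and $\nabla y=i\gamma'$. The Green and Robin functions of $D$ are $\frac1{4\pi}\log(1+\beta^2/\alpha^2)$ and $\frac1{2\pi}\log 2y$. Therefore the Kirchhoff Hamiltonian of vortices $z,w$ with circulations $\pm2\pi\ve$ is $2\pi\ve^2\log K$, where
\[
K=(\alpha^{-2}+\beta^{-2})^{-1/2}.
\]
Since $|a|\asymp|z-w|$, the levels of $K$ are compact. We work on the level $K=\ve$, where the equations of motion are
\begin{equation}\label{ham}
\dot z=-i\nabla_zK,\qquad \dot w=i\nabla_wK .
\end{equation}
Away from the wall, this is a dipole of separation $\ve(1+O(\ve^2))$ and speed $1+O(\ve^2)$.

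Fix a thin collar $\{y\le y_0\}$, and in it let $x(z)\in\T$ be the parameter of the nearest boundary point. Then $(x,y)$ are coordinates in the collar. Write $x_1,y_1$ for their values at $z$ and $x_2,y_2$ for their values at $w$, and set
\[
\xi=x_1-x_2,\qquad p=(y_1-y_2)/\ve .
\]
The function $p$ is defined on the whole level, and it is bounded whenever $|z-w|=O(\ve)$. Let $\Sigma_\ve$ be the section on which both vortices are in the collar and $\xi=-2\ve$, so that they are about to meet. We shall see that $(s,p)=(x_1,p)$ are coordinates on $\Sigma_\ve$ for bounded $p$.

\begin{theorem}\label{thm:main}
Let $N\ge2$. There are $\ve_0,c,C>0$, depending on $D$ and $N$, such that the following holds for $\ve<\ve_0$. Every solution with $|p|\le N$ at some moment meets $\Sigma_\ve$ afterwards, and the first return map $\Pi_\ve$ is defined and smooth on all of $\A_N$. Moreover:
\begin{itemize}
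\item[(a)] The Hausdorff distance satisfies
\[
c\sqrt\ve\ \le\ \operatorname{dist}_H\big(\operatorname{graph}\Pi_\ve|_{\A_N},\ \mathcal B_N\big)\ \le\ C\sqrt\ve .
\]
Until their return, the vortices stay within $C\sqrt\ve$ of the motion described by some point of $\mathcal B$.
\item[(b)] For every compact set $Q\subset\A_N$ of regular points and every $k$, as $\ve\to0$,
\[
\|\Pi_\ve-\VB\|_{C^k(Q)}=O(\ve),
\]
and the vortices stay within $O(\ve)$ of the corresponding motion. In every domain there are regular points at which $|\Pi_\ve-\VB|\ge c\,\ve$.
\end{itemize}
\end{theorem}

Motions are compared at equal times. In particular, for strictly convex $D$ the map $\Pi_\ve$ converges to $\VB$ uniformly on $\A_N$, grazing angles included.

\subsection{Equations of motion}
The functions $\phi=(f')^{-1/2}$ and $\psi=f\phi$ solve $g''+\frac12S_fg=0$, where $S_f$ is the Schwarzian derivative. We have $a=\psi(z)\phi(w)-\phi(z)\psi(w)$ and $2y=|\phi|^2-|\psi|^2$. So all second derivatives of $a$ vanish on the diagonal, and
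\begin{equation}\label{aexp}
a=z-w+O(\alpha^3),\qquad a_z=1+O(\alpha^2),\qquad a_z+a_w=O(\alpha^3).
\end{equation}
Also $y_{zz}=-\frac12S_f\,y$. For a unit vector $e$ this gives
\begin{equation}\label{hess}
\nabla^2y(e,ie)=2\operatorname{Re}(iy_{zz}e^2)=O(y).
\end{equation}

On the level $K=\ve$ put $u=\ve/\alpha$, $v=\ve/\beta$, $\lambda=\sqrt{y_1/y_2}$ and $e=-ia/\alpha$. Then
\begin{equation}\label{alg}
u^2+v^2=1,\qquad \lambda^{\pm1}=\sqrt{1+p^2v^2}\pm pv,\qquad y_1=\frac{\ve\lambda}{2v},\qquad y_2=\frac{\ve}{2\lambda v}.
\end{equation}
Since $dK=u^3d\alpha+v^3d\beta$, the system \eqref{ham} reads
\begin{equation}\label{eqs}
\dot z=u^3e\,\overline{a_z}-iv^3\lambda^{-1}\nabla y(z),\qquad
\dot w=-u^3e\,\overline{a_w}+iv^3\lambda\nabla y(w).
\end{equation}
The terms with $v^3$ do not change $y_1$ or $y_2$. Hence
\begin{equation}\label{pdot}
\dot p=u^2A,\qquad A=\frac{e\cdot\big(a_z\nabla y(z)+a_w\nabla y(w)\big)}{\alpha}=\nabla^2y(z)(e,ie)+O(\alpha).
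\end{equation}
The numerator vanishes on the diagonal. So $A$ is bounded, and near the diagonal it is a smooth function of $(z,e,\alpha)$. Finally, the momentum $P=-ia/\ve=e/u$ obeys
\begin{equation}\label{Pdot}
\ve\dot P=-iu^3e\big(|a_z|^2-|a_w|^2\big)-v^3\big(\lambda^{-1}a_z\nabla y(z)-\lambda a_w\nabla y(w)\big).
\end{equation}

\section{Regular trajectories}\label{sec:regular}

Here we prove the upper bounds in Theorem~\ref{thm:main}(b). Throughout, $p$ is bounded. We write $O_\infty(g)$ for a function of $(x_1,p)$, possibly depending on parameters, whose derivatives of each order $k\ge0$ are at most $C_kg$. We use the following consequence of Gronwall's inequality. If a smooth nonautonomous equation for $(x_1,p)$ is perturbed by $O_\infty(g(\tau))$, where $\tau$ is the independent variable and $\int g\,d\tau=O(\ve)$, then its solutions change by $O_\infty(\ve)$.

\medskip
\noindent\textbf{Step 1} (sliding).
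Let $\mathcal Z$ be the part of the level on which both vortices are in the collar and $\xi\in[2\ve,2L-2\ve]$. Let $|\xi|$ denote the distance from $\xi$ to $2L\Z$. For $\xi$ near $0$, the function $a$ is a linear form in $(\xi,\ve p)$ with smooth coefficients, and
\begin{equation}\label{anear}
a=\gamma'(x_1)\,(\xi+i\ve p)\,\big(1+O(|\xi|+y_1+y_2)\big).
\end{equation}
If the collar is thin enough, it follows that $\alpha\ge1.9\,\ve$ on $\mathcal Z$. Then $v^3>0.6$, and $y_1,y_2=O(\ve)$ by \eqref{alg}.

Fix $\xi$, and express $y_1,y_2$ through $p$ and $v$ by \eqref{alg}. The function $a/|\xi|$ of $(x_1,p,v)$ is bounded with all its derivatives and is bounded away from zero. Its derivative in $v$ is $O(\ve)$. So the equation $v^2=1-\ve^2/\alpha^2$ determines $v$, and $(x_1,p,\xi)$ are coordinates on $\mathcal Z$. Moreover,
\[
u=O_\infty(\ve/|\xi|),\qquad v=1+O_\infty(\ve^2/|\xi|^2),\qquad e,A=O_\infty(1).
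\]
With $g=\ve+\ve^2/|\xi|^2$, equations \eqref{eqs} and \eqref{pdot} give
\[
\dot x_1=V_+(p)+O_\infty(g),\qquad \dot x_2=-V_-(p)+O_\infty(g),\qquad \dot p=O_\infty(g).
\]
The terms with $u^3$ contribute $O(u^3\alpha)=O(\ve)$ to $\dot\xi$. Therefore
\begin{equation}\label{xidot}
\dot\xi=v^3(\lambda+\lambda^{-1})+O(\ve)\ge1\qquad\text{on }\mathcal Z,
\end{equation}
and we can take $\xi$ as the independent variable. Since $\int_{2\ve}^{2L-2\ve}g\,d\xi=O(\ve)$, the map from $\{\xi=2\ve\}$ to $\Sigma_\ve$ through $\mathcal Z$ is
\begin{equation}\label{slide}
\mathsf S_\ve=\Sh+O_\infty(\ve).
\end{equation}
The same argument applies to $dt/d\xi$, so the vortices follow the limiting motion within $O(\ve)$.

A solution leaves $\mathcal Z$ through $\Sigma_\ve$ and can re-enter only through $\{\xi=2\ve\}$. We call the motion in between a \emph{flight}, and denote the resulting map by $\mathsf F_\ve$. Thus $\Pi_\ve=\mathsf S_\ve\circ\mathsf F_\ve$.

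\medskip
\noindent\textbf{Step 2} (meeting).
Use the variables $x_1$, $p$, $X=\xi/\ve$, $Y=(y_1+y_2)/\ve$ and the time $t/\ve$. On compact subsets of $\{X^2+p^2>0,\ Y>|p|\}$, the system and the energy constraint extend smoothly to $\ve=0$, by \eqref{anear}. In particular,
\begin{equation}\label{Pinner}
P=\gamma'(x_1)(p-iX)+O(\ve).
\end{equation}
At $\ve=0$ we recover the half-plane system of \cite{DGK}. In it $x_1$ and $p$ are constant, and
\[
X'=2v^4Y,\qquad Y'=-2u^4X,\qquad (X^2+p^2-1)(Y^2-p^2-1)=1,
\]
where both factors are positive. There are two cases.
\begin{itemize}
\item If $|p|>1$, the orbit goes from $X=-2$ to $X=2$ in finite time.
\item If $|p|<1$, the orbit from $X=-2$ keeps $X<0$ and crosses $\beta=2\ve$ transversally in finite time. Symmetrically, the orbit from $\beta=2\ve$ with $X>0$ reaches $X=2$.
\end{itemize}
By smooth dependence on $\ve$, each of these transitions takes time $O(\ve)$ and equals $\mathrm{id}+O_\infty(\ve)$ in the coordinates $(x_1,p)$, locally uniformly in $|p|\ne1$. This settles the case $|p|>1$.

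\medskip
\noindent\textbf{Step 3} (leaving and approaching the wall).
Let $|p|\le p_1<1$ and $2\ve\le\beta\le\delta$, where $\delta$ is small and independent of $\ve$. For fixed $\beta$, the numbers $v=\ve/\beta$, $u$ and $\alpha=\ve/u$ are constants. Also $y_1=\beta\lambda/2=\beta/2+O_\infty(\ve)$. The identity $y(z)-y(w)=\ve p$ takes the form
\[
\nabla y(z)\cdot ie+\alpha\,\Phi(z,e,\alpha)=pu,
\]
with $\Phi$ smooth. Let $z_0$ be the point with coordinates $(x_1,\beta/2)$. The equation $\nabla y(z_0)\cdot ie_0=p$ has two unit solutions $e_0$, for which $\nabla y(z_0)\cdot e_0$ is bounded away from zero. They correspond to leaving and approaching the wall. By the implicit function theorem, $e=e_0+O_\infty(\ve+v^2)$.

Now use \eqref{eqs}, \eqref{pdot} and $\dot\beta=(\lambda+\lambda^{-1})\dot y_1-\ve\lambda\dot p$. Up to errors $O_\infty(\ve+v^2)$, we obtain
\[
\dot x_1=\nabla x(z_0)\cdot e_0,\qquad \dot p=\nabla^2y(z_0)(e_0,ie_0),\qquad \dot\beta=2\nabla y(z_0)\cdot e_0 .
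\]
These are the equations of straight motion at unit speed, written in the coordinates $x$, $\nabla y\cdot ie$ and $2y$. They are smooth down to $\beta=0$, where $(x_1,p)$ become the billiard coordinates. Take $\beta$ as the independent variable. Since $\int_{2\ve}^\delta(\ve+\ve^2/\beta^2)\,d\beta=O(\ve)$, the transitions between $\beta=2\ve$ and $\beta=\delta$ differ by $O_\infty(\ve)$ from those of straight motion between $y=0$ and $2y=\delta$. The same holds for the elapsed time.

\medskip
\noindent\textbf{Step 4} (the interior).
For $\beta\ge\delta/2$, the system in the variables $(z,e)$ depends smoothly on $\ve\ge0$, by \eqref{aexp} and \eqref{Pdot}. At $\ve=0$ it is $\dot z=e$, $\dot e=0$. Given a compact set of regular points with $|p|<1$, choose $\delta$ so small that each chord crosses $\{2y=\delta\}$ exactly twice, transversally. The transition between these crossings is then a regular perturbation of straight motion. Composing Steps 2, 3, 4, 3, 2 gives $\mathsf F_\ve=\CB+O_\infty(\ve)$. Together with \eqref{slide}, this proves the upper bounds in (b).\qed

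\begin{remark}
One may also start in Step 4. So a dipole launched from an interior point follows the vortex billiard within $O(\ve)$ on any bounded time interval free of tangencies.
\end{remark}

\section{Arbitrary trajectories}\label{sec:general}

\subsection{Equations of a flight}
Let $T_0$ be the intrinsic diameter of $\overline D$ plus one. By \eqref{pdot}, a solution with $|p|\le N$ at time $0$ satisfies $|p|\le N'$ up to time $T_0$, where $N'$ is independent of $\ve$. Consider an interval $[0,T]$, $T\le T_0$, whose interior the solution spends outside $\mathcal Z$.

On this interval $\alpha\le C\ve$. Indeed, if $\alpha/\ve$ is large, then $v\ge1/2$ and $y_1,y_2=O(\ve)$. So $|\xi|\ge c\alpha-C\ve\ge2\ve$, and the solution is in $\mathcal Z$.

Write $y=y_1$, and put
\[
n=\nabla y(z)\cdot P,\qquad \sigma=(\lambda+\lambda^{-1})v^3/\ve .
\]
By \eqref{alg} we have $u\asymp\lambda\asymp1$, $y\ge c\ve$, $v\asymp\ve/y$ and $\sigma\asymp\ve^2/y^3$. In particular, $\sigma y\asymp v^2$. Substituting \eqref{aexp} and \eqref{hess} into \eqref{eqs}--\eqref{Pdot} gives
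\begin{gather}
\dot z=P+O(v^2),\qquad |P|=1+O(v^2),\qquad \dot P=-\sigma\big(\nabla y+O(y)\big),\label{F1}\\
p=\nabla y\cdot iP+O(\ve),\qquad \dot p=\nabla^2y(P,iP)+O(v^2+\ve),\qquad |\dot p|\le Cy.\label{F2}
\end{gather}
Since $|\nabla y|=1+O(y)$, we also have
\begin{equation}\label{F3}
\dot y=u^4n+O(\ve^2),\qquad \dot n=-\sigma+O(1),\qquad n^2+p^2=1+v^2/u^2+O(y).
\end{equation}
The function $n$ is bounded, so the equation for $\dot n$ and H\"older's inequality yield
\begin{equation}\label{F4}
\int_0^T\sigma\,dt\le C,\qquad \int_0^Tv^2\,dt\le C\ve^{2/3}T^{1/3}.
\end{equation}
Thus the dipole behaves like a particle \emph{attracted} to the wall by the force $\sigma$. This sign is the reason why it follows shortest paths.

\subsection{Flights follow shortest paths}

\begin{lemma}\label{lem:mid}
There is $\tau_0>0$ with the following property. If $\tau\le\tau_0$ and $[t-\tau,t+\tau]\subset[0,T]$, then $z(t)$ is within $C\sqrt\ve$ of the $d_D$-midpoint of $z(t-\tau)$ and $z(t+\tau)$.
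\end{lemma}

\begin{proof}
Fix a small $y_*>0$. Since $\dot z$ and $\dot p$ are bounded, for small $\tau_0$ one of the following holds throughout $[t-\tau,t+\tau]$:
\[
\text{(1) } y\ge y_*;\qquad \text{(2) } y\le2y_*,\ |p|\le\tfrac23;\qquad \text{(3) } y\le2y_*,\ |p|\ge\tfrac12 .
\]

In case (1), $\dot z=e_0+O(\ve^2)$ for a constant unit vector $e_0$. In case (2), \eqref{F3} gives $|n|\ge1/2$, so $y$ is monotone with $|\dot y|\ge c$. Integrating $|\dot P|\le C\ve^2/y^3$ from the end at which $y$ is largest, we get $\dot z=e_0+O(\ve^2/y^2)$. In both cases $\int|\dot z-e_0|\,dt\le C\ve$. So the two halves of the arc have length at most $\tau+C\ve$, and its endpoints are at least $2\tau-C\ve$ apart. The claim follows from \eqref{CN}.

In case (3), the arc lies in a small neighborhood of a boundary point. Choose Cartesian coordinates there in which $D$ lies above the graph of a function $b$ with small slope. Then $\nabla y$ is nearly vertical. By \eqref{F2}, the horizontal component $P_1$ has the sign of $p$, and $|P_1|\ge1/4$. By \eqref{F1} and \eqref{F4}, there is a curve $\tilde z$ with velocity $P$ and $|\tilde z-z|\le C\ve^{2/3}$. After an upward shift of the same size, we may assume that it lies in $D$. It is the graph of a function $U\ge b$, with
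\[
U''=\frac{iP\cdot\dot P}{P_1^3}=-\sigma\,\frac{p+O(y)}{P_1^3},\qquad\text{so that}\qquad 0\le-U''\le C\ve^2/y^3 .
\]

The shortest path joining the ends of $\tilde z$ is the graph of the least concave function $U_*\ge b$ with the same end values as $U$. As $U$ is concave, $U_*\le U$. Wherever $U-U_*>\sqrt\ve$ we have $y\ge c\sqrt\ve$, and hence $(U-U_*)''\ge U''\ge-C\sqrt\ve$. The maximum principle gives $0\le U-U_*\le C\sqrt\ve$.

It remains to compare the parametrizations. On any subinterval,
\[
\int\Big(\sqrt{1+U'^2}-\sqrt{1+U_*'^2}\Big)\le\int\frac{U'}{\sqrt{1+U'^2}}\,(U-U_*)'\le C\sqrt\ve .
\]
The last step is an integration by parts, in which the first factor is bounded and monotone. The same holds with $U$ and $U_*$ exchanged. So corresponding arcs of the two graphs have equal lengths up to $O(\sqrt\ve)$. Arc length on $\tilde z$ equals time up to $O(\ve^{2/3})$, and midpoints are Lipschitz functions of the endpoints. The claim follows.
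\end{proof}

\begin{prop}\label{prop:path}
Let $\Gamma\colon[0,T]\to\overline D$ be a shortest path of constant speed and length $\Lambda$, whose ends are within $O(\ve)$ of $z(0)$ and $z(T)$. Then:
\begin{itemize}
\item[(i)] $|z-\Gamma|\le C\sqrt\ve$ on $[0,T]$;
\item[(ii)] if $T\ge\ve$, then $|T-\Lambda|\le C\ve^{2/3}T^{1/3}$;
\item[(iii)] if $T\ge\ve^{1/4}$, then $\Lambda/T=1+O(\sqrt\ve)$, and $p=\nabla y(\Gamma)\cdot i\dot\Gamma+O(\sqrt\ve)$ at $t=0$ and at $t=T$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Put $g(t)=d_D(z(t),\Gamma(t))$. By Lemma~\ref{lem:mid} and the convexity of the metric,
\[
g(t)\le\tfrac12\big(g(t-\tau)+g(t+\tau)\big)+\mu,\qquad \mu=C\sqrt\ve,
\]
for $\tau\le\tau_0$. Let $t$ be a maximum point of $G(t)=g(t)-2\mu\tau_0^{-2}\,t(T-t)$. The inequality with $\tau=\tau_0$ shows that $t$ must be within $\tau_0$ of an endpoint. The inequality with $\tau=\min(t,T-t)$ then gives $\max G\le\frac12(C\ve+\max G)+\mu$. This proves (i).

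(ii) The length of $z$ is $T+O(\int v^2)$, so $\Lambda\le T+C(\ve+\int v^2)$. In particular, the speed of $\Gamma$ is bounded. Put $h=z-\Gamma$. By \eqref{F1},
\[
T-\Lambda-C\!\int v^2\ \le\ \int P\cdot\dot h\ =\ O(\ve)+\int\sigma\big(\nabla y(z)+O(y)\big)\cdot h .
\]
Since $y(\Gamma)\ge0$, Taylor's formula and (i) give $\nabla y(z)\cdot h\le y(z)+C\ve$. By \eqref{F4} and $\sigma y\asymp v^2$, the right side is at most $C(\ve+\int v^2)$. Another application of \eqref{F4} proves (ii).

(iii) For $T\ge\ve^{1/4}$ we have $\ve^{2/3}T^{1/3}\le T\sqrt\ve$, which gives the first assertion. Let $p_\Gamma=\nabla y(\Gamma)\cdot i\dot\Gamma$. Since $\ddot\Gamma$ is parallel to $\nabla y$, we have $\dot p_\Gamma=\nabla^2y(\Gamma)(\dot\Gamma,i\dot\Gamma)$. We start from the identity
\begin{equation}\label{avg}
p(0)-p_\Gamma(0)=\frac1T\int_0^T(p-p_\Gamma)\,dt-\int_0^T\Big(1-\frac tT\Big)(\dot p-\dot p_\Gamma)\,dt .
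\end{equation}
Let $B_t$ be the symmetric bilinear form with $B_t(\zeta,\zeta)=\nabla^2y(\Gamma(t))(\zeta,i\zeta)$. By \eqref{F1}, \eqref{F2} and (i),
\[
p-p_\Gamma=\nabla y(\Gamma)\cdot i\dot h+O(\sqrt\ve+v^2),\qquad
\dot p-\dot p_\Gamma=B_t(P+\dot\Gamma,\dot h)+O(\sqrt\ve+v^2).
\]
Integrate both by parts. Since $h=O(\ve)$ at the ends, the first integral in \eqref{avg} is $O(\ve+T\sqrt\ve)$. The covector $(1-t/T)B_t(P+\dot\Gamma,\cdot)$ has bounded variation by \eqref{F4}, so the second integral is $O(\sqrt\ve)$. This proves (iii) at $t=0$. The case $t=T$ is symmetric.
\end{proof}

By (ii), $T=T_0$ is impossible for small $\ve$. Hence every solution with $|p|\le N$ enters $\mathcal Z$ before time $T_0$. It does so transversally, by \eqref{xidot}. So $\mathsf F_\ve$ and $\Pi_\ve$ are defined and smooth on all of $\A_N$, which is the first assertion of Theorem~\ref{thm:main}.

\subsection{The flight map}

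\begin{prop}\label{prop:flight}
Let $(s,p)\in\A_N$ and $(s',p')=\mathsf F_\ve(s,p)$, and let $T$ be the duration of the flight. Then one of the following holds.
\begin{itemize}
\item[(I)] $T+|s'-s|+|p'-p|\le C\sqrt\ve$ and $|p|\ge1-C\sqrt\ve$.
\item[(II)] $T\ge\sqrt\ve$, $s\ne s'$, and $(s,p;s',p')$ is within $C\sqrt\ve$ of the path in $\mathcal R$ from $s$ to $s'$.
\end{itemize}
Moreover, there is a constant $M$ such that $E:=p^2-1\ge M\sqrt\ve$ implies {\rm(I)}. If in addition $p>0$, then $s'-s\asymp\ve/E$ and $|p'-p|\le C\sqrt\ve\,(s'-s)$.
\end{prop}

\begin{proof}
If $T\ge\ve^{1/4}$, then (II) follows from Proposition~\ref{prop:path}(iii), because $\nabla y\cdot i\dot\Gamma=\gamma'\cdot\dot\Gamma$ on $\gamma$. In this case $E\le C\sqrt\ve$.

Let $T\le\ve^{1/4}$. We first show that $y\le C\sqrt\ve$. If $\max y>\sqrt\ve$, the maximum is attained at an interior time, where $n=O(\ve^2)$. As long as $y\ge\sqrt\ve$, we have $|\dot n|\le C$ by \eqref{F3}, so $|\dot y|\le C(T+\ve^2)$. Since $y(T)=O(\ve)$, the height does fall to $\sqrt\ve$. Thus $\max y\le\sqrt\ve+CT(T+\ve^2)\le C\sqrt\ve$.

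By \eqref{F2}, the function $p$ therefore varies by $O(T\sqrt\ve)$ during the flight. From \eqref{F3} and \eqref{eqs} we get
\begin{equation}\label{short}
v^2/u^2=n^2+E+O(\sqrt\ve),\qquad \dot x_1=u^4p+v^3\lambda^{-1}+O(\sqrt\ve).
\end{equation}
By \eqref{Pinner}, $n$ goes from $2+O(\ve)$ to $-2+O(\ve)$. Evaluating \eqref{short} at a zero of $n$ shows that $E\ge-C\sqrt\ve$.

Suppose that $E\ge M\sqrt\ve$, with $M$ large. Then $v^2\asymp n^2+E$, and $\sigma\ge c\,\ve^{-1/4}$ dominates the error term in $\dot n$. Hence $-\dot n\asymp(n^2+E)^{3/2}/\ve$, and
\[
T\asymp\ve\int_{-2}^2\frac{dn}{(n^2+E)^{3/2}}\asymp\frac\ve E .
\]
This gives (I). For $p>0$, \eqref{short} shows that $\dot x_1\asymp1$, which gives the last assertion.

Suppose finally that $|E|\le M\sqrt\ve$. If $T\le\sqrt\ve$, then (I) holds. Otherwise, \eqref{short} and \eqref{F4} give $s'-s=pT+O(\ve^{2/3})$. So $s'-s$ is nonzero, has the sign of $p$, and is $O(\ve^{1/4})$. Shortest paths have bounded curvature. Hence both tangential components of the path from $s$ to a nearby $s'$ are
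\begin{equation}\label{near}
\operatorname{sign}(s'-s)+O(|s'-s|^2).
\end{equation}
Since $p$ and $p'$ equal $\operatorname{sign}p+O(\sqrt\ve)$, we obtain (II).
\end{proof}

\begin{lemma}\label{lem:lift}
Choose the continuous lift of $s'$ to $\R$ for which $s'=s+O(\ve)$ when $p=2$. Then $s'=s+2L+O(\ve)$ when $p=-2$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be a continuous argument of $\gamma'$, so that $\vartheta(s+2L)=\vartheta(s)+2\pi$. Let $\Delta(s,p)$ be the increment of $\arg P$ during the flight. It is continuous in $(s,p)$, because $P\neq0$. Take $\arg(p+2i)\in(0,\pi)$. By \eqref{Pinner}, the continuous function
\[
\Delta-\vartheta(s')+\vartheta(s)+\arg(p+2i)+\arg(p'+2i)
\]
stays within $O(\ve)$ of $2\pi\Z$, and hence of a single multiple of $2\pi$. For $p=\pm2$, Step 2 gives $\Delta=\mp\pi/2+O(\ve)$ and $s'=s+O(\ve)$ modulo $2L$. The value $p=2$ shows that the multiple is zero. The value $p=-2$ then gives $\vartheta(s')-\vartheta(s)=2\pi+O(\ve)$.
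\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The map $\mathrm{id}\times\Sh$ is bi-Lipschitz. By \eqref{slide}, it therefore suffices to compare the graph of $\mathsf F_\ve$ with $\mathcal R$.

By Proposition~\ref{prop:flight}, every point of the graph is within $C\sqrt\ve$ of a path or a passage. Proposition~\ref{prop:path} and Step 1 give the same bound for the motions.

Conversely, consider a passage at $(s,p)$. Increasing $|p|$ by $O(\sqrt\ve)$ if necessary, we reach $E\ge M\sqrt\ve$. Then (I) provides a point of the graph within $O(\sqrt\ve)$. By \eqref{near}, this also takes care of paths with $|s'-s|=O(\sqrt\ve)$. Now take a path for which $|s'-s|$ exceeds the bound in (I). By Lemma~\ref{lem:lift} and the intermediate value theorem, some flight from $s$ with $|p|\le2$ ends exactly at $s'$. It must satisfy (II). This proves the upper bound in (a).

For the lower bound, take $p>1$ with $E=M\sqrt\ve$. Paths have $|p|\le1$, so they are at distance at least $c\sqrt\ve$ from this point of the graph. Passages have $s'=s$, whereas here $s'-s\asymp\sqrt\ve$. This proves (a).

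Finally, fix $p>1$ with $E$ small. For small $\ve$, the flight shifts $s$ by at least $c\ve/E$ and changes $p$ by a much smaller amount. The error in \eqref{slide} is at most $C\ve$, with $C$ independent of $E$. So $|\Pi_\ve-\VB|\ge c\,\ve$ at this regular point, which completes (b).
\end{proof}

\section{Invariant circles and the silver ratio}\label{sec:kam}

Theorem~\ref{thm:main} describes one cycle of the motion. We now show that it applies to all the cycles. An \emph{invariant circle} means an invariant graph over $\T$.

\begin{theorem}\label{thm:kam}
Let $\eta>0$.
\begin{itemize}
\item[(a)] For every $D$, every $p_0\ge1$ and all small $\ve$, the map $\Pi_\ve$ has an invariant circle in each of the strips $p_0<\pm p<p_0+\eta$. So a solution that meets $\Sigma_\ve$ with $|p|\le p_0$ does so infinitely often in the past and in the future, always with $|p|<p_0+\eta$.
\item[(b)] Suppose that $\gamma$ has positive curvature. Then $\VB$ has invariant circles in $|p|<1$ that accumulate at $p=1$ and at $p=-1$. There is $\eta'>0$ such that, for all small $\ve$, the map $\Pi_\ve$ has an invariant circle in each of the strips $1-\eta<\pm p<1-\eta'$. So if $|p|\le1-\eta$ at one meeting, the vortices form a dipole at every meeting, and every cycle is uniformly $O(\ve)$-close to a cycle of the vortex billiard.
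\end{itemize}
\end{theorem}

We use Moser's small twist theorem \cite{Moser} (see also \cite{Ortega}). Given $\omega\in\R$, there are $k$ and $\eta_0>0$ with the following property. Suppose that an embedding of $\T\times[1,2]$ of the form
\begin{equation}\label{twist}
(\varphi,I)\mapsto\big(\varphi+\omega+\delta(I+g_1),\ I+\delta g_2\big),\qquad 0<|\delta|\le1,
\end{equation}
satisfies $\|g_1\|_{C^k}+\|g_2\|_{C^k}<\eta_0$, and that every essential simple closed curve meets its image. Then it has an invariant circle, close to a circle $I=\mathrm{const}$.

\begin{proof}
The system \eqref{ham} is Hamiltonian for an exact symplectic form, and $\Sigma_\ve$ is transversal to the flow in the energy level. So the form restricts to an area form on $\Sigma_\ve$. The map $\Pi_\ve$ preserves this form, and also the integrals of its primitive over closed curves. Hence $\Pi_\ve$ has the intersection property. So does $\VB$ in case (b).

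It suffices to find compact annuli of regular points on which $\VB$ has the form \eqref{twist}, with $g_1,g_2$ as small as we wish. Indeed, once such an annulus is fixed, Theorem~\ref{thm:main}(b) shows that $\Pi_\ve$ has the same form for small $\ve$. The region between two invariant circles is invariant, because $\Pi_\ve$ is an embedding.

(a) Put $p=\pm(p_0+\delta I)$. Since $\VB=\Sh$ there and $\ell'\ne0$, we obtain \eqref{twist} with $g_1=O(\delta)$ and $g_2=0$, after rescaling $\delta$ by a constant.

(b) Let $\varrho(s)$ be the radius of curvature and $\bar\varrho>0$ its mean. In the coordinates $(s,\theta)$, the billiard map is smooth up to $\theta=0$. Its expansion \cite{Laz} gives
\[
\VB(s,\theta)=\Big(s+\omega+2\varrho(s)\theta+O(\theta^2),\ \ \theta-\tfrac23\varrho'(s)\theta^2+O(\theta^3)\Big),\qquad \omega=\ell(1).
\]
The rotation number of the boundary is
\begin{equation}\label{omega0}
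\omega_0:=\frac{\ell(1)}{2L}=\frac1{1+\chi^2}=\frac12-\frac1{2\sqrt2}.
\end{equation}
For every table this is the same quadratic irrational, and so it is Diophantine. Fourier series therefore give a smooth solution of $b(s+\omega)-b(s)=2\varrho(s)-2\bar\varrho$. We apply the standard averaging substitution (cf.\ \cite{Ortega})
\[
\varphi=s-b(s)\theta,\qquad J=\theta+\tfrac13b'(s)\theta^2 .
\]
The map becomes $(\varphi,J)\mapsto\big(\varphi+\omega+2\bar\varrho J+O(J^2),\ J+O(J^3)\big)$. Putting $2\bar\varrho J=\delta I$ gives \eqref{twist}, with $g_1,g_2=O(\delta)$ in every $C^k$. The same computation with $\pi-\theta$ in place of $\theta$ applies near $p=-1$. The last assertion of (b) follows from Theorem~\ref{thm:main}(b) with $Q=\{|p|\le1-\eta'\}$.
\end{proof}

\section{Periodic orbits}\label{sec:periodic}

Let $m,q$ be coprime. An orbit has \emph{type} $(m,q)$ if the $q$-th iterate of the lifted map translates it by $2Lm$. For $\Pi_\ve$ we use the lift determined by Lemma~\ref{lem:lift} and \eqref{slide}. In a strictly convex table it converges to the usual lift of $\VB$. The orbit is a \emph{Birkhoff orbit} if its lifted points $s_k+2Ll$ are ordered like the numbers $km/q+l$.

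\subsection{Periodic orbits of the dipole}

\begin{theorem}\label{thm:po}
For every $D$ and every $\eta>0$ there is $\ve_0>0$ with the following property. For all $\ve<\ve_0$ and all $m/q\in(\eta,2-\eta)$, the level $K=\ve$ carries at least two periodic solutions of type $(m,q)$. For $m/q\in[\omega_0,2-\omega_0]$ they can be chosen so that $|p|<1+\eta$ on $\Sigma_\ve$.
\end{theorem}

\begin{proof}
Take the two invariant circles constructed for Theorem~\ref{thm:kam}(a). They lie in the strips $p_0+\delta\le\pm p\le p_0+2\delta$. By Lemma~\ref{lem:lift} and Theorem~\ref{thm:main}(b), the lift of $\Pi_\ve$ moves $s$ by $\ell(p)+O(\ve)$ on the upper circle, and by $2L+\ell(p)+O(\ve)$ on the lower one. Note that $\ell(-p)=2L-\ell(p)$ and that $\ell$ decreases. So for small $\ve$ their rotation numbers are, respectively, less than $\ell(p_0)/2L$ and greater than $2-\ell(p_0)/2L$.

Between the circles, $\Pi_\ve$ is an area-preserving homeomorphism of a closed annulus, isotopic to the identity. By the Poincar\'e--Birkhoff theorem \cite{Neumann}, such a map has two distinct orbits of type $(m,q)$ for every $m/q$ strictly between its boundary rotation numbers. Take $p_0$ large for the first assertion and $p_0=1$ for the second.
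\end{proof}

\subsection{Birkhoff orbits without curvature pinching}
The next result was proved in \cite[\S2.6]{DGK} for curvature in $[1/R,1/r]$ with $R/2<r<R$. That hypothesis makes $\VB$ a twist map, and it is shown there that the twist property fails in thin ellipses. We use instead that $\VB$ is a composition of two twist maps of the same sign. The argument is that of Aubry--Mather theory for such compositions, cf.\ \cite{Mather} and \cite[\S9.3]{KH}.

\begin{theorem}\label{thm:birk}
Let $D$ be strictly convex; the curvature may vanish. Then the vortex billiard has at least two Birkhoff periodic orbits of type $(m,q)$ for every
\[
\frac mq\in(\omega_0,\,2-\omega_0)=\Big(\frac12-\frac1{2\sqrt2},\ \frac32+\frac1{2\sqrt2}\Big).
\]
\end{theorem}

\begin{proof}
Put $h_0(x,x')=|\gamma(x')-\gamma(x)|$ for $0\le x'-x\le2L$. Extend it by $x'-x$ to the left of this range and by $2L-(x'-x)$ to the right. Then $h_0\in C^2(\R^2)$ and $\partial_{12}h_0\ge0$, with strict inequality for $0<x'-x<2L$.

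The function $W(\Delta)=\sqrt{\Delta(2L-\Delta)}$ satisfies $W'(\ell(p))=p$. Extend it from $\ell([-1,1])$ to a $C^2$ function on $\R$ with $-C\le W''\le-c$. On sequences with $x_{j+2q}=x_j+2Lm$, consider the action
\[
\mathcal W(x)=\sum_{k=0}^{q-1}\Big(h_0(x_{2k},x_{2k+1})+W(x_{2k+2}-x_{2k+1})\Big).
\]
It is invariant under the translations $x_j\mapsto x_{j+2k}+2Ll$.

At a critical point the momenta of consecutive steps match, so they lie in $[-1,1]$. Suppose that $x_{2k+1}-x_{2k}\le0$ for some $k$. By strict convexity, all momenta then equal $1$ and all such differences are nonpositive. This forces $m/q\le\omega_0$. Likewise, $x_{2k+1}-x_{2k}\ge2L$ forces $m/q\ge2-\omega_0$. So every critical point is an orbit of $\VB$, and $\partial_j\partial_{j+1}\mathcal W>0$ there for all $j$. Subtracting the critical point equations now shows that two critical points $x\le\tilde x$ that agree at one index coincide.

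The action tends to $-\infty$ when the steps become large, so it has maximizers. Its mixed derivatives are nonnegative, so the coordinatewise minimum and maximum of two maximizers are again maximizers. Hence the maximizers, translates included, are strictly ordered. In particular, each is a Birkhoff orbit.

If the maximizers have no gap, there are infinitely many such orbits. Otherwise, take neighboring maximizers $x^-<x^+$. The flow of $\nabla\mathcal W$ preserves order, and hence preserves the box $[x^-,x^+]$. If $x^\pm$ were the only critical points in the box, their basins would split it into two nonempty open sets. So the box contains a third critical point $x$. It lies strictly between $x^\pm$ and is not a maximizer. Every translation that raises $x^-$ takes it to a maximizer $\ge x^+$, and therefore raises $x$. Thus $x$ is a second Birkhoff orbit.
\end{proof}

\begin{remark}
With $W'=\ell^{-1}$, the same proof applies to every pensive billiard whose delay is smooth on $[-1,1]$ and satisfies $\ell'<0$. The interval is then $\big(\ell(1)/2L,\ 1+\ell(-1)/2L\big)$.
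\end{remark}

We end with some questions that our arguments leave open.
\begin{itemize}
\item The delay of the puck billiard increases with $p$, so the proof of Theorem~\ref{thm:birk} does not apply to it. Does every puck have Birkhoff orbits of all types?
\item Shortest paths are not unique in a multiply connected domain. What replaces Theorem~\ref{thm:main}(a) there?
\item Does Theorem~\ref{thm:main} extend to several dipoles, with the exchange rules proposed in \cite{DGK}?
\end{itemize}

\end{document}
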